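\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\HB}{H_{\mathrm{B}}}
\DeclareMathOperator{\dr}{dR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
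\DeclareMathOperator{\var}{var}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}
\title{A Grothendieck comparison theorem for varieties of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F40, 16R10, 58B34; Secondary 14A22, 16E45, 16R30}

\begin{abstract}
Given a proper variety $\E$ of associative complex algebras, the canonical first order differential calculus of $\E$ extends to a de Rham complex by imposing the identities of $\E$ in all degrees.
We prove that, for every finitely generated algebra which is formally smooth in $\E$, the cohomology of this complex is finite dimensional in each degree, and is naturally isomorphic to a sheaf cohomology of a simplicial space built from the representation varieties of the algebra.
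The same holds for singular algebras after formal completion.
This extends the comparison theorem of Grothendieck and Hartshorne from the commutative law to arbitrary polynomial identities.
As a consequence, a morphism is a de Rham equivalence in every proper variety exactly when it induces isomorphisms on the cohomology of all representation varieties.
We also determine the varieties whose de Rham cohomology is the classical one, both for this complex and for the maximal prolongation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K\"ahler differentials are a tool of topology because of Grothendieck's comparison theorem \cite{Gr}: the de Rham complex of a smooth complex affine variety computes its singular cohomology.
Hartshorne \cite{Ha} proved the corresponding statement for singular varieties, using formal completions.
For an associative algebra, the universal differential calculus is functorial but has no higher cohomology, while smaller calculi usually have to be chosen by hand.

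Flood, Lobbia, and Tendas \cite{FLT} obtain functorial calculi by fixing a category $\E$ of algebras rather than a single algebra.
Their construction applies to every \emph{variety}, that is, to every class of algebras defined by polynomial identities (cf.~\cite[Section~4.4]{FLT}).
They propose the resulting cohomology as a substitute for topological invariants, and raise the problem of finding analogues of Grothendieck's theorem (cf.~\cite[Section~1.1]{FLT}).
The closest earlier result is due to Corti\~nas \cite{Co}.
It treats the commutator-nilpotent algebras of Kapranov \cite{Ka}, where the answer is the cohomology of the abelianization.
In a general variety the free algebras are not noetherian, and they have simple modules of several dimensions.
To our knowledge, not even finite dimensionality of the cohomology was known there.

In this article we prove a comparison theorem for every proper variety $\E$ over $\C$.
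Let $\Omega_\E(A)$ be the largest quotient of the universal calculus of $A$ which satisfies the identities of $\E$ in the graded sense.
In degree one this is the canonical calculus of \cite{FLT}, and for Kapranov's varieties it is the complex of Corti\~nas.
Suppose that $A$ is finitely generated and formally smooth in $\E$.
Our main result (cf.~Theorem~\ref{main}) is a natural isomorphism
\[
 H^q\bigl(\Omega_\E(A)\bigr)\;\cong\;\mathbb H^q\bigl(Z_\bullet(A),\mathcal K_\E\bigr)
\]
of finite dimensional vector spaces.
Here $Z_\bullet(A)$ is the simplicial space of strings of homomorphisms $A\to S_0\to\dots\to S_p$, with each $S_i$ a finite product of matrix algebras, in the Euclidean topology.
The complex of sheaves $\mathcal K_\E$ has stalks quasi-isomorphic to $\Omega_\E(S_p)$, a complex of finite dimensional spaces.
Thus $A$ enters the right hand side only through the topology of the spaces $\Hom(A,S)$ and the maps between them, and $\E$ enters only through linear algebra on semisimple algebras.
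The same isomorphism holds for every finitely generated $A$, once $\Omega_\E(A)$ is replaced by a completed complex as in \cite{Ha}.

\subsection{Some implications}
Write $\Rep_nA=\Hom(A,M_n)$ for the representation varieties of $A$.
Kontsevich and Rosenberg \cite{KR} proposed that the geometry of $A$ should be reflected in that of the $\Rep_nA$.
For de Rham cohomology this principle holds together with its converse.
A morphism induces isomorphisms on the cohomology of $\Rep_1,\dots,\Rep_n$ if and only if it does so on de Rham cohomology in every variety not containing $M_{n+1}$ (cf.~Theorem~\ref{whitehead}).

Different identities see different spaces.
In the variety generated by $M_n$, an Azumaya algebra of rank $n^2$ has the cohomology of its principal $PGL_n$-bundle (cf.~Example~\ref{azumaya}).
The identity $[x_1,y_1]\cdots[x_m,y_m]=0$ gives the $m$-fold join of $\Rep_1A$, so that $\C[x,x^{-1}]$ has the cohomology of the sphere of dimension $2m-1$ (cf.~Example~\ref{join}).

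Finally, the comparison map between two varieties is an isomorphism as soon as it is one on semisimple algebras (cf.~Corollary~\ref{criterion}).
A nontrivial variety has the classical de Rham cohomology exactly when it does not contain the algebra $UT_2$ of upper triangular $2\times2$ matrices, and the same criterion holds for the de Rham functor of \cite{FLT} (cf.~Theorem~\ref{classical}).

\subsection{Overview of results}
Section~\ref{sec:prelim} states the results which we quote.
In Section~\ref{sec:theories} we construct the two cohomology theories and a map between them.
This map makes sense for a large class of polynomial functors in place of the free algebra functor of $\E$.
By the commutative comparison theorem, it is an isomorphism for the \emph{cellular} functors, which are built from coordinate rings of representation spaces (cf.~Proposition~\ref{cellular}).
Section~\ref{sec:cells} contains the main argument.
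We show that modules over trace rings are cellular (cf.~Proposition~\ref{devissage}).
We then filter the free algebras of $\E$ by such modules, compatibly with completion at an arbitrary ideal (cf.~Proposition~\ref{layer}).
Section~\ref{sec:comparison} deduces the theorem and its consequences.

\subsection{Alternative approaches}
The de Rham functor $\dr_\E$ of \cite{FLT} is the maximal prolongation of $\Omega^1_\E$, and $\Omega_\E$ is a natural quotient of it.
The need for such non-maximal calculi is pointed out in \cite{FLT}.
Example~\ref{join} shows that $\dr_\E$ can lose topological information which $\Omega_\E$ retains.
We do not compute the cohomology of $\dr_\E$ in general when $UT_2\in\E$.

Several of our tools are borrowed.
The filtration of relatively free algebras by finite modules over trace rings comes from the work of Kemer and Belov, and was developed geometrically by Procesi \cite{Pr2}.
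Lemma~\ref{kemerlemma} is a form of Kemer's second lemma (cf.~\cite{Ke,ABK}), which we prove in the form required here.
Lemma~\ref{shift} follows the shift theorems of Nagpal, Sam, and Snowden (cf.~\cite{SS,Sn}).
The Rees algebra argument in Lemma~\ref{invariants} goes back to Luna \cite{Lu}, and our Betti complex is modelled on that of Bott, Shulman, and Stasheff \cite{BSS}.

\subsection{Summary}
The de Rham cohomology attached to any nonzero system of polynomial identities is a finite topological invariant.
The identities determine a system of coefficients, and the algebra determines the space.

\section{Preliminaries: Polynomial identities and polynomial functors}\label{sec:prelim}

In this section we fix notation and collect the results used without proof.
Algebras are associative and defined over $\C$.
Algebras, homomorphisms, and subalgebras are unital, and $\Hom$ denotes algebra homomorphisms.
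Semisimple algebras are nonzero and finite dimensional.
The letter $V$ denotes a finite dimensional vector space, and $F(V)$ its tensor algebra.
For a commutative algebra $R$, we write $\Omega_R$ for its algebra of K\"ahler forms.

\subsection{Varieties of algebras}
The identities of a variety $\E$ form a T-ideal $T$, which is determined by its multilinear elements.
We call $\E$ \emph{proper} if $T\ne0$.
We call it \emph{nontrivial} if it contains a nonzero algebra, and hence all commutative algebras.
The \emph{degree} of a proper variety is the largest $n\geq0$ with $M_n\in\E$.
We write $\var(B)$ for the variety generated by $B$, and $\F_\E(V)$ for the free algebra of $\E$ on $V$.

\begin{theo}[{cf.~\cite{Ke,ABK,AGPR}}]\label{pi}
The following hold.
\begin{enumerate}[(i)]
\item \textup{(Kemer)} T-ideals satisfy the ascending chain condition.
\item \textup{(Kemer)} A variety satisfying a Capelli identity is generated by a finite dimensional algebra.\footnote{This is often stated without units and over an extension field. A unit can be adjoined because $T$ is stable under substituting $1$ for a variable. The field can be taken to be $\C$ because all the data are defined over countable fields.}
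\item \textup{(Razmyslov--Kemer--Braun, Amitsur--Procesi)} A finitely generated algebra in a proper variety has nilpotent Jacobson radical, and its simple modules are finite dimensional.
\end{enumerate}
\end{theo}

\subsection{Representation spaces}
For a finite dimensional algebra $B$, let $\OO_B(V)=\Sym(V\otimes B^*)$ be the coordinate ring of the affine space $\Hom(F(V),B)$.
The \emph{trace ring} is $C_t(V)=\OO_{M_t}(V)^{GL_t}$.

\begin{theo}[Artin \cite{Ar}, Procesi \cite{Pr1}]\label{ap}
The closed $GL_t$-orbits in $\Hom(F(V),M_t)$ are those of the semisimple representations, and the closure of any orbit contains the semisimplification.
The algebra $C_t(V)$ is generated by the functions $\tr(a)$ with $a\in F(V)$.
The algebra $(M_t\otimes\OO_{M_t}(V))^{GL_t}$ is generated by $C_t(V)$ and the image of $F(V)$, and it becomes simple over the fraction field of $C_t(V)$.
\end{theo}

\begin{theo}[{Grothendieck \cite{Gr}, Hartshorne \cite[Chapter~IV, Theorem~1.1]{Ha}}]\label{gh}
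Let $Z$ be a closed subscheme of a smooth affine scheme $X$ of finite type over $\C$.
Let $\wh\Omega(X)$ and $\wh\Omega^{\mathrm{an}}$ be the completions along $Z$ of the algebraic de Rham complex and of the complex of sheaves of holomorphic forms.
Then the maps $\C_{Z(\C)}\to\wh\Omega^{\mathrm{an}}$ and $\wh\Omega(X)\to R\Gamma(Z(\C),\wh\Omega^{\mathrm{an}})$ are quasi-isomorphisms.
\end{theo}

\subsection{Polynomial functors}
A \emph{polynomial functor} is a functor of the form $M(V)=\bigoplus_{j\ge0}M_j\otimes_{\mathfrak S_j}V^{\otimes j}$.
It is a direct sum of Schur functors, and has \emph{finite length} if this sum is finite.
It has \emph{at most $r$ rows} if all the partitions which occur do.
In that case $M(\C^r)=0$ implies $M=0$.

The same formula defines $M$ on complexes, using the Koszul sign rule, and this evaluation is exact in $M$.
Let $\wt V=V\oplus dV$ be the contractible complex in degrees $0$ and $1$.
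For a commutative algebra $R$, a linear map $g\colon V\to R\otimes V'$ extends uniquely to a chain map $\wt V\to\Omega_R\otimes\wt V'$.
It therefore induces a chain map
\begin{equation}\label{linear}
 M(\wt V)\longrightarrow\Omega_R\otimes M(\wt V'),
\end{equation}
compatibly with composition.
For example, $\OO_B(\wt V)$ is the de Rham complex of $\Hom(F(V),B)$, and in this case \eqref{linear} is pullback of forms.

\begin{defi}
A polynomial functor $M$ \emph{admits substitutions} if its action on linear maps is extended as follows.
For every commutative algebra $R$, each $R$-algebra map $R\otimes F(V)\to R\otimes F(V')$ induces an $R$-linear map $R\otimes M(V)\to R\otimes M(V')$, compatibly with composition and with change of $R$.
\end{defi}

The functors $\F_\E$, $\OO_B$, and $C_t$ admit substitutions.

\begin{defi}
A module over $\OO_B$ or $C_t$ in polynomial functors is \emph{finitely generated} if it is generated by a subfunctor of finite length.
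It is \emph{coherent} if it also admits substitutions compatible with the module structure.
Morphisms of coherent modules commute with substitutions.
\end{defi}

\begin{rmk}\label{rows}
By the Cauchy and Littlewood--Richardson rules, a finitely generated module has boundedly many rows.
Conversely, a module $K$ with at most $r$ rows is finitely generated if $K(\C^r)$ is.
Hence coherent modules form an abelian category.
Moreover, if $K$ is finitely generated over $C_t$, then $K(\wt V)$ is a finite $C_t(V)$-module, since $C_t(\wt V)$ is a module of covariants.
\end{rmk}

\section{de Rham and Betti cohomology in a variety}\label{sec:theories}

In this section we define the two sides of the comparison, and prove the comparison for cellular functors.

\subsection{The de Rham complex}
For a graded algebra $D$, let $T(D)$ be the span of the values of the multilinear elements of $T$ at homogeneous elements, each monomial being taken with its Koszul sign.
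This is an ideal, stable under graded derivations.

\begin{defi}
For an algebra $A$ with universal differential calculus $\Omega_u(A)$, we set
\[
 \Omega_\E(A)=\Omega_u(A)/T(\Omega_u(A)).
\]
\end{defi}

This dg-algebra is universal among the dg-algebras $D$ under $A$ with $T(D)=0$.
It depends only on its degree zero part $\bar A=A/T(A)$, and $\Omega_\E(F(V))=\F_\E(\wt V)$.
The condition $T(D)=0$ is preserved by tensoring with a graded-commutative algebra.
Hence, for $R$ commutative, a homomorphism $A\to R\otimes A'$ induces a map of dg-algebras
\begin{equation}\label{families}
 \Omega_\E(A)\longrightarrow\Omega_R\otimes\Omega_\E(A').
\end{equation}

\begin{rmk}\label{maximal}
Let $A\in\E$.
Then $\Omega^1_\E(A)$ is the largest quotient of $\Omega^1_u(A)$ whose square-zero extension lies in $\E$.
It is therefore the canonical first order calculus of \cite{FLT}.
Its maximal prolongation $\dr_\E(A)$ is universal among the dg-algebras $D$ under $A$ with $D/D^{\ge2}\in\E$.
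In particular, the maps \eqref{families} exist for $\dr_\E$ as well.
\end{rmk}

\begin{defi}
A \emph{presentation} of a finitely generated algebra $A$ is a surjection $F(V)\to A$, whose kernel we denote by $I$.
We set
\[
 \wh\Omega_\E(A)=\varprojlim_n\Omega_\E(F(V)/I^n),\qquad \HdR^\bullet(A/\E)=H^\bullet\bigl(\wh\Omega_\E(A)\bigr).
\]
\end{defi}

All completions are taken degreewise.
Independence of the presentation will follow from Theorem~\ref{main}.
Let $(I)$ be the ideal generated by $I$ in $\Omega_\E(F(V))$.
In degree $p$ we have
\[
 (I)^{(p+1)n}\subseteq(I^n,d(I^n))\subseteq(I)^{n-1},
\]
since at most $p$ factors of a product have positive degree.
Thus $\wh\Omega_\E(A)$ is the $(I)$-adic completion of $\F_\E(\wt V)$.

An algebra of $\E$ is \emph{formally smooth in $\E$} if homomorphisms out of it lift along surjections in $\E$ with nilpotent kernel.
For example, $\bar A$ is formally smooth if $A$ is semisimple, a path algebra, or the group algebra of a free group.

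\begin{lemma}\label{smooth}
If $\bar A$ is formally smooth in $\E$, then the maps $\Omega_\E(F(V)/I^n)\to\Omega_\E(A)$ are homotopy equivalences, with inverses and homotopies compatible as $n$ varies.
In particular, $\HdR^\bullet(A/\E)=H^\bullet(\Omega_\E(A))$.
\end{lemma}
\begin{proof}
Put $A_n=\F_\E(V)/I^n$, and choose compatible sections $s_n\colon\bar A\to A_n$ of the projections $\pi_n$.
Define $h\colon F(V)\to\C[\lambda]\otimes A_n$ by $h(v)=\lambda v+(1-\lambda)s_n\pi_n(v)$ for $v\in V$.
Modulo $I$ this is the projection to $\bar A$.
Hence $h(I)\subseteq\C[\lambda]\otimes I$, and $h$ factors through $A_n$.
It equals the identity at $\lambda=1$ and $s_n\pi_n$ at $\lambda=0$.
Applying \eqref{families} and integrating over $0\le\lambda\le1$ gives the homotopies.
\end{proof}

\subsection{The Betti complex}
Let $\Ss$ be the set of algebras $M_{n_1}\times\dots\times M_{n_k}$ with $k,n_i\ge1$.
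For a sequence $\sigma=(S_0,\dots,S_p)$ in $\Ss$, put
\[
 Y_\sigma=\prod_{i=1}^p\Hom(S_{i-1},S_i),\qquad
 Z_\sigma=\Hom(A,S_0)\times Y_\sigma,\qquad
 X_\sigma=\Hom(F(V),S_0)\times Y_\sigma.
\]
The affine schemes $Y_\sigma$ and $X_\sigma$ are smooth, because semisimple algebras are separable, and $Z_\sigma$ is closed in $X_\sigma$.
Each of the three families forms a simplicial scheme whose $i$th face omits $S_i$.
Let $Z_\bullet(A)$ be the simplicial space of complex points of the second family.

On $Z_\sigma(\C)$ consider the complex of sheaves
\[
 \mathcal K_\E=\mathrm{pr}^{-1}\Omega^{\mathrm{an}}_{Y_\sigma}\otimes\Omega_\E(S_p),
\]
where $\mathrm{pr}$ is the projection to $Y_\sigma$.
The faces and degeneracies act by pullback of forms.
The last face also acts on the second factor, by the map \eqref{families} associated with the universal homomorphism $S_{p-1}\to\OO(Y_\sigma)\otimes S_p$.
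Since \eqref{families} is compatible with composition, $\mathcal K_\E$ is a complex of sheaves on $Z_\bullet(A)$ in the sense of \cite[Section~5]{De}.

\begin{defi}
The \emph{Betti cohomology} of $A$ in $\E$ is $\HB^\bullet(A/\E)=\mathbb H^\bullet(Z_\bullet(A),\mathcal K_\E)$.
\end{defi}

This definition uses only the topological spaces $\Hom(A,S)$ and the composition maps.
By the holomorphic Poincar\'e lemma there is a first quadrant spectral sequence
\begin{equation}\label{spectral}
 E_1^{p,q}=\prod_{\sigma=(S_0,\dots,S_p)}\ \bigoplus_{i+j=q}H^i(Z_\sigma(\C);\C)\otimes H^j(\Omega_\E(S_p))\ \Longrightarrow\ \HB^{p+q}(A/\E).
\end{equation}

Let $\wh\Omega(X_\sigma)$ be the completion along $Z_\sigma$.
The same formulas for the faces define a double complex, with total complex
\[
 \mathcal B_\E(A)=\Tot\prod_\sigma\wh\Omega(X_\sigma)\otimes\Omega_\E(S_p).
\]

\begin{lemma}\label{model}
The cohomology of $\mathcal B_\E(A)$ is naturally isomorphic to $\HB^\bullet(A/\E)$.
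\end{lemma}
\begin{proof}
The complexes $\wh\Omega^{\mathrm{an}}_{X_\sigma}\otimes\Omega_\E(S_p)$ form a complex of sheaves on $Z_\bullet(A)$.
It receives a map from $\mathcal K_\E$, and its global sections receive a map from $\mathcal B_\E(A)$.
Each $\Omega^j_\E(S_p)$ is finite dimensional.
So, by Theorem~\ref{gh} and the Poincar\'e lemma on $Y_\sigma$, both maps induce isomorphisms onto the hypercohomology over each $Z_\sigma$.
Now compare the spectral sequences of the filtration by $p$.
\end{proof}

Applying \eqref{families} to the universal homomorphisms $F(V)\to\OO_{S_0}(V)\otimes S_0$ and completing, we obtain the \emph{comparison map}
\[
 c\colon\wh\Omega_\E(A)\longrightarrow\mathcal B_\E(A).
\]

\subsection{Cellular functors}
We now extend the comparison map from $\F_\E$ to other polynomial functors.

\begin{defi}
An \emph{adic functor} is a polynomial functor $M$ together with, for each ideal $I\subseteq F(V)$, a topology on each degree of $M(\wt V)$ defined by a descending sequence of subspaces.
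We require that the differential be continuous.
We also require that \eqref{linear} be continuous whenever $g(I)\subseteq\mathfrak r\otimes F(V')+R\otimes I'$, where $\mathfrak r$ is an ideal of $R$ and $\Omega_R$ has the $\mathfrak r$-adic topology.

A short exact sequence of adic functors is \emph{strict} if, for all $V$ and $I$, its outer terms carry the subspace and quotient topologies.
\end{defi}

Here the tensor product of spaces $U$ and $W$, with defining sequences $U_n$ and $W_n$, has the defining sequence $U_n\otimes W+U\otimes W_n$.
Its completion is written $U\mathbin{\wh\otimes}W$.

\begin{eg}
We use three kinds of adic functor.
\begin{enumerate}[(i)]
\item The functor $\F_\E$, with the $(I)$-adic topology.
\item The functors $\OO_S\otimes P$, with $S$ semisimple and $P$ of finite length.
They carry the $\ii$-adic topology, where $\ii\subseteq\OO_S(V)$ is the ideal of $\Hom(F(V)/I,S)$.
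\item Finitely generated $C_t$-modules.
They carry the $\zz$-adic topology, where $\zz\subseteq C_t(V)$ is generated by the $\tr(a)$ with $a\in I$.
\end{enumerate}
By the Artin--Rees lemma and Remark~\ref{rows}, every short exact sequence of finitely generated $C_t$-modules is strict.
\end{eg}

Given a presentation of $A$, let $\wh M(A)$ be the completion of $M(\wt V)$.
Present each $S\in\Ss$ by the canonical map $F(S)\to S$.
Using \eqref{linear} in place of \eqref{families}, we obtain a chain map
\[
 c_M\colon\wh M(A)\longrightarrow\mathcal B(A,M)=\Tot\prod_\sigma\Omega(X_\sigma)\mathbin{\wh\otimes}M(\wt S_p).
\]
By the Mittag-Leffler condition, both sides take strict exact sequences to exact sequences.
They are functorial for morphisms $A\to A'$ covered by a linear map $V\to V'$.
Every morphism is of this form after enlarging $V'$.

\begin{defi}
The class of \emph{$n$-cellular} functors is the smallest class of adic functors with the following properties.
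\begin{enumerate}[(i)]
\item It contains $0$, and all $\OO_S\otimes P$ for which the simple factors of $S$ have size at most $n$.
\item It is closed under continuous retracts.
\item If it contains two terms of a strict exact sequence, then it contains the third.
\end{enumerate}
\end{defi}

\begin{prop}\label{cellular}
Let $M$ be $n$-cellular.
Then $c_M$ is a quasi-isomorphism and $H^\bullet(\wh M(A))$ is finite dimensional.
If $A\to A'$ induces isomorphisms on $H^\bullet(\Rep_j;\C)$ for $1\le j\le n$, then $\wh M(A)\to\wh M(A')$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
By the five lemma we may assume that $M=\OO_S\otimes P$, with $S\in\Ss$ and $P$ homogeneous.
If $P$ has positive degree, then $P(\wt W)$ is a finite dimensional contractible complex for every finite dimensional $W$.
Hence $\wh M(A)$ and all the columns of $\mathcal B(A,M)$ are contractible.

It remains to treat $M=\OO_S$.
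By Theorem~\ref{gh}, the complex $\wh M(A)$ computes the cohomology of $\Hom(A,S)$.
This is a product of varieties $\Rep_jA$ with $j\le n$, which gives the last two claims.
By the same theorem, the $p$th column of $\mathcal B(A,M)$ computes the cohomology of
\[
 W_p=\coprod_\sigma Z_\sigma\times\Hom(S_p,S),
\]
the space of strings $A\to S_0\to\dots\to S_p\to S$.
The map $c_M$ is pullback along the augmentation $W_\bullet\to\Hom(A,S)$ given by composition.
Appending $\id_S$ to a string is an extra degeneracy.
So the sequence
\[
 0\to H^q(\Hom(A,S))\to H^q(W_0)\to H^q(W_1)\to\cdots
\]
is exact for each $q$, and $c_M$ is a quasi-isomorphism.
\end{proof}

\section{Constructing cellular decompositions}\label{sec:cells}

In this section we prove that $\F_\E$ is cellular whenever $\E$ satisfies a Capelli identity.
We treat coherent modules first, and then filter $\F_\E$ by them.

\subsection{Modules over trace rings}
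Fix $t\ge1$ and a semisimple subalgebra $S\subseteq M_t$.
Let $G$ be the group of automorphisms of $S$ induced by its normalizer in $GL_t$.
It contains the inner automorphisms, and is therefore reductive.
Let $C_S=C_t/\pp_S$ be the image of the restriction map $C_t\to\OO_S^G$.
Each $C_S(V)$ is a domain.
We call a $C_S$-module $K$ \emph{torsion} if $K(V)$ is torsion whenever $\dim V$ is large.

By Theorem~\ref{ap}, each closed point of $\Spec\OO_S(V)^G$ is represented by a homomorphism $F(V)\to S$ with semisimple image, and surjective homomorphisms have closed orbits.
The latter form a dense open set when $\dim V\ge\dim S$.

\begin{lemma}\label{invariants}
The following hold.
\begin{enumerate}[(i)]
\item $\OO_S(V)^G$ is finite over $C_S(V)$, and $\OO_S^G/C_S$ is torsion.
\item Let $E=\OO_S\otimes P$, where $P$ has finite length and carries a rational action of $G$.
Then $E^G$ is a finitely generated $C_t$-module, and its $\zz$-adic topology is induced by the $\ii$-adic topology of $E$.
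In particular, $E^G$ is a continuous retract of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Suppose that the traces of all words of positive length vanish at $\phi\colon F(V)\to S$.
Then $\phi(V)$ generates a nilpotent algebra without unit, so all $G$-invariants of positive degree vanish at $\phi$.
The Nullstellensatz and the graded Nakayama lemma give finiteness.

Two surjections $F(V)\to S$ with the same traces in $M_t$ are conjugate under $GL_t$, and the conjugating element normalizes $S$.
Hence, for $\dim V\ge\dim S$, the finite map $\Spec\OO_S(V)^G\to\Spec C_S(V)$ is generically injective.
It is therefore birational.

(ii). Finite generation follows from (i), finiteness of modules of covariants, and Remark~\ref{rows}.
Now evaluate on $\wt V$.
Since $\zz$ maps into $\ii$, we have $\zz^mE^G\subseteq(\ii^mE)^G$.
Conversely, $\bigoplus_m(\ii^m)^G$ is a finitely generated algebra, and $\bigoplus_m(\ii^mE)^G$ is a finite module over it.
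So there are $a,b$ with $(\ii^{am+b}E)^G\subseteq(\ii^G)^mE^G$ for all $m$.

It remains to show that $\ii^G$ lies in the radical of $\zz\OO_S(V)^G$.
Let $\phi$ have semisimple image, and suppose that $\zz$ vanishes at $\phi$.
The ideal $\phi(I)$ of the image is generated by an idempotent of trace zero, so $\phi(I)=0$.
Thus $\ii$ vanishes at $\phi$, as required.
Finally, the Reynolds operator preserves each $\ii^mE$, and so is continuous.
\end{proof}

Nonlinear substitutions are used in the next lemma, where they control the support of a coherent module.

\begin{lemma}\label{torsion}
A coherent torsion $C_S$-module $K$ has a finite filtration whose quotients are coherent $C_{S'}$-modules, for semisimple subalgebras $S'\subsetneq S$.
\end{lemma}
\begin{proof}
Choose $V$ such that $K(V)$ is torsion and $K$ has at most $\dim V$ rows.
Let $\mathfrak a\ne0$ be the annihilator of $K(V)$ in $C_S(V)$.
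Substitutions over the dual numbers give an action of each derivation $\xi$ of $F(V)$ on $K(V)$, satisfying the Leibniz rule.
Hence $\xi\mathfrak a\subseteq\mathfrak a$.

At a point $\phi\in\Hom(F(V),S)$, the vector field defined by $\xi$ has value $\phi\xi|_V$.
If $\phi$ is surjective, every tangent vector arises in this way.
Then an element of $\mathfrak a$ of least order at $\phi$ cannot vanish at $\phi$.
So every zero of $\mathfrak a$ in $\Spec C_S(V)$ is represented by a homomorphism whose image is a semisimple subalgebra $S'\subsetneq S$.

There are finitely many such $S'$ up to conjugacy.
By the Nullstellensatz, some finite product $\mathfrak q$ of the ideals $\pp_{S'}$ annihilates $K(V)$.
The bound on the rows gives $\mathfrak qK=0$.
Multiplying $K$ successively by the factors of $\mathfrak q$ gives the filtration.
\end{proof}

\subsection{The shift construction}
Let $E$ be a coherent $\OO_S$-module with a compatible rational action of $G$ which commutes with substitutions.
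We say that $E$ is \emph{equivariant}.
Let $\mathfrak m\subseteq\OO_S(S)$ be the ideal of the canonical homomorphism $F(S)\to S$, and set
\[
 \Sigma E(V)=E(V\oplus S)/\mathfrak mE(V\oplus S).
\]
Substitutions in $V$ are extended by the identity on $S$.
The group $G$ acts simultaneously on $E$ and on the summand $S$, and this action preserves $\mathfrak m$.

\begin{lemma}\label{shift}
Suppose that $E$ is generated in degrees at most $e$.
Then $\Sigma E$ is an equivariant coherent module, and the map $\iota\colon E\to\Sigma E$ induced by $V\subseteq V\oplus S$ has the following properties.
\begin{enumerate}[(i)]
\item The cokernel of $\iota$ is generated in degrees at most $e-1$.
\item Forgetting substitutions, there is an equivariant isomorphism of modules $\Sigma E\cong\OO_S\otimes P$, with $P$ of finite length.
\item The $C_S$-module $(\ker\iota)^G$ is torsion.
\end{enumerate}
\end{lemma}
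\begin{proof}
The module $\Sigma E$ is generated by the image of $E_{\le e}(V\oplus S)$.
As a functor of $V$, this has finite length and degree at most $e$, and its part of degree $e$ is $E_e(V)$.
This proves coherence and (i).

For a commutative algebra $R$ and a linear map $\psi\colon W\to R\otimes S$, write $E_\psi=E(W)\otimes_{\OO_S(W)}R$ for the fibre at $\psi$.
An $R$-linear map $g\colon R\otimes W'\to R\otimes W$ induces a map $E_{\psi g}\to E_\psi$.
Take $R=\OO_S(V)$, and let $\phi\colon V\to R\otimes S$ be the universal map.
Then $E(V)=E_\phi$ and $\Sigma E(V)=E_{(\phi,\id)}$.
The automorphism $(v,s)\mapsto(v,s+\phi(v))$ of $R\otimes(V\oplus S)$ induces
\[
 E_{(\phi,\id)}\cong E_{(0,\id)}=R\otimes P(V),
\]
where $P(V)$ is the fibre of $E(V\oplus S)$ at the complex point $(0,\id)$.
This isomorphism is $G$-equivariant and natural for linear maps of $V$.
As $P(V)$ is a quotient of $E_{\le e}(V\oplus S)$, we obtain (ii).

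If $\dim V\ge\dim S$, then $\phi$ has a linear section $\gamma$ over the fraction field of $R$.
Over that field, $(\id,\gamma)\colon V\oplus S\to V$ induces a left inverse of $\iota$.
Thus $(\ker\iota)(V)$ has a nonzero $G$-stable annihilator in $R$.
Its zero set misses the closed orbit of a general surjection, so it contains a nonzero invariant.
By Lemma~\ref{invariants}(i), it contains a nonzero element of $C_S(V)$.
\end{proof}

\begin{prop}\label{devissage}
If the simple factors of $S$ have size at most $n$, then every coherent $C_S$-module is $n$-cellular.
If $S\cong M_n$, then every coherent torsion $C_S$-module is $(n-1)$-cellular.
\end{prop}
\begin{proof}
We prove the first claim by induction on $\dim S$.
It holds for torsion modules by Lemma~\ref{torsion}; when $S=\C$ these are zero.

Next, let $E$ be an equivariant coherent $\OO_S$-module generated in degrees at most $e$.
We show that $E^G$ is $n$-cellular by induction on $e$, the case $e<0$ being trivial.
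There is an exact sequence of coherent $C_S$-modules
\[
 0\to(\ker\iota)^G\to E^G\to(\Sigma E)^G\to(\operatorname{coker}\iota)^G\to0.
\]
The first term is torsion.
The third is $n$-cellular by Lemmas~\ref{shift}(ii) and~\ref{invariants}(ii), and the fourth is so by Lemma~\ref{shift}(i) and the induction on $e$.
Hence $E^G$ is $n$-cellular.

Finally, let $K$ be any coherent $C_S$-module, and take $E=\OO_S\otimes_{C_S}K$.
By Lemma~\ref{invariants}(i), the map $K\to E^G=\OO_S^G\otimes_{C_S}K$ has torsion kernel and cokernel.
So $K$ is $n$-cellular.

The second claim follows from the first and Lemma~\ref{torsion}, because the factors of a proper semisimple subalgebra of $M_n$ have size less than $n$.
\end{proof}

\subsection{Relatively free algebras}
In this subsection $\E$ is a nontrivial variety satisfying a Capelli identity.
For $S\in\Ss\cap\E$ and $s\ge0$, let $B_{S,s}$ be the quotient of the free product $S*\C\langle y_1,\dots,y_s\rangle$ by the identities of $\E$ and by $(y_1,\dots,y_s)^{s+1}$.
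This algebra is finite dimensional and graded by the degree in the $y_i$.
Its degree zero part is $S$, and the automorphisms of $S$ act on it.

\begin{rmk}\label{specialize}
Let $B'=S\oplus J'$ be a Wedderburn decomposition of a finite dimensional algebra of $\E$, and let $f$ be a multilinear identity of $B_{S,r}$.
Then $f$ vanishes whenever $r$ of its arguments lie in $J'$ and the others lie in $S$.
Indeed, such a value is the image of a value in $S*\C\langle y_1,\dots,y_r\rangle$ which is homogeneous of degree $r$, and the latter vanishes modulo the identities of $\E$.
\end{rmk}

By Theorem~\ref{pi}(ii) and Remark~\ref{specialize}, there are $t_0$ and $s_0$ such that the $B_{S,s}$ with $\dim S\le t_0$ and $s\le s_0$ generate $\E$.
List these algebras in an order refining the lexicographic order on $(\dim S,s)$.
Let $B=B_{S,s}$ be the first one which, together with its predecessors, generates $\E$.
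Write $B=S\oplus J$ and $t=\dim S$, and embed $S$ in $M_t$ by the left regular representation.

Let $L\subseteq\F_\E$ be the ideal of identities of the predecessors of $B$.
Then $L\ne0$, and no nonzero element of $L$ is an identity of $B$.
A multilinear $f\in L$ of positive degree has the following properties on arguments from $S\cup J$.
\begin{enumerate}[(a)]
\item It vanishes unless exactly $s$ arguments lie in $J$.
This follows from Remark~\ref{specialize} and $J^{s+1}=0$.
\item It vanishes on $(1-e_i)B(1-e_i)$, where $e_i$ is the unit of any simple factor $S_i$ of $S$.
This follows from Remark~\ref{specialize}, since this algebra lies in $\E$ and has a smaller semisimple part.
\end{enumerate}

\begin{defi}
A multilinear $h(x_1,\dots,x_t,w_1,\dots,w_l)\in L$ is \emph{absorbing} if it is alternating in the $x_i$, and vanishes on $B$ whenever some $x_i$ lies in $J$.
\end{defi}

\begin{lemma}\label{kemerlemma}
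There is a nonzero absorbing polynomial.
\end{lemma}
\begin{proof}
Choose a multilinear $f(u_1,\dots,u_m)\in L$, with $m\ge1$, and a nonzero value $f(b_1,\dots,b_m)$ in $B$.
We may take each $b_j$ to be either a matrix unit of $S$ or an element of $\epsilon J\epsilon'$, with $\epsilon,\epsilon'$ diagonal matrix units.
In the second case, call $b_j$ \emph{crossing} if its ends $\epsilon,\epsilon'$ lie in different factors of $S$.

For each factor $S_i$, form a monomial $\mu_i=z_0x_1z_1\cdots x_qz_q$ in new variables, where $q=(s+1)\dim S_i$.
Let the values of the $x_a$ run $s+1$ times through the matrix units of $S_i$.
We can choose matrix units of $S_i$ as values of the $z_a$ so that $\mu_i$ equals any prescribed diagonal matrix unit of $S_i$.
Then $z_{a-1}bz_a=0$ if $b$ is crossing, or if $b$ is a matrix unit of $S$ other than the value of $x_a$.

If $S$ is simple, replace $f$ by $\mu_1f$, choosing the value of $\mu_1$ so that the product is nonzero.
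Otherwise, a nonzero monomial of $f(b_1,\dots,b_m)$ passes through every factor by (b).
So, for each $i$, some crossing $b_j$ has an end $\epsilon$ in $S_i$.
Multiply $u_j$ on that side by $\mu_i$, and give $\mu_i$ the value $\epsilon$.
In both cases we obtain a multilinear $f'\in L$ with a nonzero value.

Divide the $x$-variables into sets $X_0,\dots,X_s$, each taking as values the $t$ matrix units of $S$.
By (a), exactly $s$ of the $u_j$ have values in $J$.
Add these to $X_1,\dots,X_s$, one to each set.
Let $h\in L$ be the alternation of $f'$ over each of the resulting $s+1$ sets.

We claim that only the identity permutation contributes to the chosen value of $h$.
Moving a crossing value to an $x$-variable gives zero, so the crossing values stay in place.
Suppose that another value $b_j\in J$ is moved.
No $\mu_i$ is attached to $u_j$, so the $j$th argument of $f$ now lies in $S$.
The arguments of $f$ which were in $S$ are unchanged, so the term vanishes by (a).
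Thus only matrix units are permuted, and the $z_a$ force them to stay in place.
This proves the claim, and so $h\ne0$.

Finally, consider any nonzero value of $h$ on $S\cup J$.
Each of the $s$ alternating sets of size $t+1$ contains an argument in $J$, since $\dim S=t$.
As $J^{s+1}=0$, the set $X_0$ contains none.
Thus $h$ is absorbing in the variables $X_0$.
\end{proof}

Let $K(V)\subseteq L(V)$ be the span of all values of absorbing polynomials in $\F_\E(V)$.
This is a nonzero T-ideal of $\F_\E$.

\begin{prop}\label{layer}
The functor $K$ is a coherent $C_S$-module.
For every ideal $I\subseteq F(V)$, the $(I)$-adic topology of $\F_\E(\wt V)$ induces the $\zz$-adic topology on $K(\wt V)$.
\end{prop}
\begin{proof}
Consider the generic evaluation $\ev\colon\F_\E\to B\otimes\OO_B$, which is injective on $L$.
As $J^{s+1}=0$, it takes values in $E^G$, where
\[
 E(V)=\OO_S(V)\otimes\Sym^{\le s}(V\otimes J^*)\otimes B.
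\]
As a function on $B$, an absorbing polynomial $h$ depends on $x_1,\dots,x_t$ only through the line $\bigwedge^t(B/J)$.
Hence, for a further variable $a$,
\begin{equation}\label{absorb}
 \tr(a)\,\ev h(x_1,\dots,x_t,w)=\sum_{i=1}^t\ev h(x_1,\dots,ax_i,\dots,x_t,w).
\end{equation}
By Theorem~\ref{ap}, it follows that $\ev$ identifies $K$ with a $C_S$-submodule of $E^G$.
This submodule is finitely generated by Remark~\ref{rows}, and \eqref{absorb} is compatible with substitutions.
Thus $K$ is coherent.

Now evaluate on $\wt V$.
The space $K(\wt V)$ is spanned by graded values of absorbing polynomials.
The multilinear identity \eqref{absorb} holds for these when $a$ has degree zero.
Applying it $m$ times, with $a\in I$, gives $\zz^mK\subseteq(I)^m$.

Conversely, for $a\in I$ we have $\ev(a)\in S\otimes\ii+J\otimes\OO_B(V)$.
Therefore $\ev((I)^m)\subseteq\ii^{m-s}E$ for $m\geq s$.
By Lemma~\ref{invariants}(ii) and the Artin--Rees lemma for $K\subseteq E^G$, any given $\zz^lK$ contains $K\cap(I)^m$ for $m$ large.
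\end{proof}

\begin{theo}\label{free}
If $\E$ has degree $n$ and satisfies a Capelli identity, then $\F_\E$ is $n$-cellular.
\end{theo}
\begin{proof}
For the trivial variety, $\F_\E=0$.
Otherwise, Proposition~\ref{layer} gives a strict exact sequence
\[
 0\to K\to\F_\E\to\F_{\E'}\to0
\]
with $\E'\subsetneq\E$.
Since $S\in\E$, the functor $K$ is $n$-cellular by Proposition~\ref{devissage}.
Repeat the construction with $\E'$.
By Theorem~\ref{pi}(i), we reach the trivial variety after finitely many steps.
\end{proof}

\section{Comparison theorems}\label{sec:comparison}

In this section we prove the main theorem, and apply it to morphisms of algebras and to inclusions of varieties.

\subsection{de Rham and Betti cohomology}

\begin{theo}\label{main}
Let $\E$ be a proper variety and $A$ a finitely generated algebra.
The comparison map is an isomorphism
\[
 \HdR^q(A/\E)\cong\HB^q(A/\E)
\]
for every $q$, natural in $A$ and $\E$.
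These spaces are finite dimensional, and they vanish for large $q$ if $\E$ satisfies a Capelli identity.
If $A\in\E$ is formally smooth in $\E$, they are isomorphic to $H^q(\Omega_\E(A))$.
\end{theo}
\begin{proof}
The comparison map factors as
\[
 \wh\Omega_\E(A)\xrightarrow{\ c_{\F_\E}\ }\mathcal B(A,\F_\E)\longrightarrow\mathcal B_\E(A).
\]
The second map is a homotopy equivalence on each column, by Lemma~\ref{smooth} applied to $F(S_p)\to S_p$.
If $\E$ satisfies a Capelli identity, the isomorphism and finiteness now follow from Theorem~\ref{free}, Proposition~\ref{cellular}, and Lemma~\ref{model}.

In general, let $n\geq1$ be the degree of $\E$, and let $T_0$ be the T-ideal of $M_n$.
Let $\E_m$ be the variety with T-ideal $T+T_0^m$.
It satisfies a Capelli identity, because by Laplace expansion the Capelli polynomial of rank $m(n^2+1)$ lies in $T_0^m$.

Let $A'$ be finitely generated.
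By Theorem~\ref{pi}(iii), the degree zero part of the ideal $T_0(\Omega_\E(A'))$ lies in the nilpotent radical of $A'/T(A')$.
It is zero if $A'$ is semisimple.
Fix $q$.
For $m$ large, $\Omega_\E(A')\to\Omega_{\E_m}(A')$ is therefore bijective in degrees at most $q+1$, simultaneously for $F(V)$, its quotients, and all semisimple algebras.
Replacing $\E$ by $\E_m$ thus changes neither side in degree $q$, and we are reduced to the first case.

The maps used commute with inclusions of varieties and with linear maps of presentations.
This gives naturality, and shows that $\HdR$ is independent of the presentation.
The last claim is Lemma~\ref{smooth}.
\end{proof}

\begin{eg}[Joins]\label{join}
Let $\E$ be defined by $[x_1,y_1]\cdots[x_m,y_m]=0$, so that $T$ is the $m$th power of the commutator ideal.
Put $X=\Rep_1A$.
We claim that
\[
 \HdR^\bullet(A/\E)\cong H^\bullet(X^{*m};\C),
\]
where $X^{*m}$ is the $m$-fold join.

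For $S\in\Ss$, put $\Lambda=\Hom(S,\C)$, so that $\bar S=\C^\Lambda$.
The graded commutator ideal of $\Omega_u(\C^\Lambda)$ is its part of positive degree.
Hence $\Omega_\E(S)=\Omega_u(\C^\Lambda)/\Omega_u^{\ge m}$.
This is the normalized cochain complex of the $(m-1)$-skeleton of the simplicial set $p\mapsto\Lambda^{p+1}$.

The natural map from $\Lambda^{*m}$ to this skeleton is a homology isomorphism.
Indeed, if $\Lambda\neq\emptyset$, both have reduced homology only in degree $m-1$.
In that degree the reduced cycles of both identify with the intersection of the kernels of all face maps on $(\C\Lambda)^{\otimes m}$; for the skeleton this is the Dold--Kan normalization theorem.

By \eqref{spectral}, we may thus replace $\Omega_\E(S)$ by the simplicial cochains of $\Lambda^{*m}$.
Their terms are the spaces of functions on $\Lambda^U=\Hom(S,\C^U)$, for $\emptyset\neq U\subseteq\{1,\dots,m\}$.
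By the extra degeneracy in the proof of Proposition~\ref{cellular}, the Betti complex with these coefficients computes the cohomology of $\Hom(A,\C^U)=X^U$, naturally in $U$.
The homotopy colimit of the $X^U$ along the projections is $X^{*m}$, which proves the claim.

For instance, $A=\C[x,x^{-1}]$ is formally smooth in $\E$, so $\Omega_\E(A)$ has the cohomology of the sphere of dimension $2m-1$.
On the other hand, $\Omega^1_\E(A)=\Omega^1_u(A)$ when $m\ge2$.
Then $\dr_\E(A)$ is the universal calculus, which has no higher cohomology.
\end{eg}

\subsection{Representation varieties}

\begin{theo}\label{whitehead}
Let $f\colon A\to A'$ be a morphism of finitely generated algebras, and let $n\ge1$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $f$ induces isomorphisms on $H^\bullet(\Rep_j;\C)$ for $1\le j\le n$.
\item $f$ induces an isomorphism on $\HdR^\bullet(-/\E)$ for every variety $\E$ with $M_{n+1}\notin\E$.
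\item $f$ induces isomorphisms on $\HdR^\bullet(-/\var(M_j))$ for $1\le j\le n$.
\end{enumerate}
\end{theo}
\begin{proof}
For (i)$\Rightarrow$(ii), reduce to the case of a Capelli identity as in the proof of Theorem~\ref{main}, and apply Theorem~\ref{free} and Proposition~\ref{cellular}.
The implication (ii)$\Rightarrow$(iii) is clear.

Assume (iii).
By induction on $n$, we may assume (i) for $j<n$.
For $\E=\var(M_n)$, we can take $t_0=n^2$ and $s_0=0$ in the construction of $K$.
Then $B=S=M_n$ and $G=PGL_n$.
Put $\mathcal T=(M_n\otimes\OO_{M_n})^G$, so that $K\subseteq\F_\E\subseteq\mathcal T$.

The quotient $\F_\E/K$ is $(n-1)$-cellular by Theorem~\ref{free}.
By Theorem~\ref{ap}, $K$ is a nonzero ideal of $\mathcal T$, and $\mathcal T/K$ is torsion.
So $\mathcal T/K$ is $(n-1)$-cellular by Proposition~\ref{devissage}.
By Proposition~\ref{cellular} and the five lemma, $f$ induces a quasi-isomorphism on $\wh K$, and then on $\wh{\mathcal T}$.

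It remains to show that $\wh{\mathcal T}(A)$ naturally computes $H^\bullet(\Rep_nA;\C)$.
Put $\Omega=\OO_{M_n}(\wt V)$, so that $\mathcal T(\wt V)=\Omega^G\oplus(\mathfrak{sl}_n\otimes\Omega)^G$.
By Cartan's formula, the Casimir operator of $G$ on $\Omega$ is null-homotopic, through an equivariant homotopy preserving each $\ii^m\Omega$.
It is a nonzero scalar on every nontrivial isotypic component.
Hence the completions of $(\mathfrak{sl}_n\otimes\Omega)^G$, and of the invariant complement of $\Omega^G$ in $\Omega$, are contractible.
Thus $\wh{\mathcal T}(A)$ is quasi-isomorphic to the completion of $\Omega$ along $\Rep_nA$, and Theorem~\ref{gh} applies.
\end{proof}

\begin{eg}[Azumaya algebras]\label{azumaya}
Suppose that $\Rep_jA$ is empty for $1\le j<n$.
Proposition~\ref{cellular}, applied to $A\to0$, shows that $\wh M(A)$ is acyclic for every $(n-1)$-cellular $M$.
The preceding proof then gives
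\[
 \HdR^\bullet(A/\var(M_n))\cong H^\bullet(\Rep_nA;\C).
\]
If $A$ is an Azumaya algebra of rank $n^2$ over an affine variety, then $\Rep_nA$ is the associated principal $PGL_n$-bundle.
For $A=M_n$ we obtain $H^\bullet(PGL_n;\C)$, as for the derivation-based calculus of \cite{DKM}.
\end{eg}

\subsection{Comparison of de Rham functors}
An inclusion of varieties $\E'\subseteq\E$ induces a map $\Omega_\E\to\Omega_{\E'}$, compatible with the comparison map of \cite[Section~5.3]{FLT}.

\begin{cor}\label{criterion}
Let $\E'\subseteq\E$ be proper varieties.
The map $\HdR^\bullet(A/\E)\to\HdR^\bullet(A/\E')$ is an isomorphism for all finitely generated $A$ if and only if $\Omega_\E(S)\to\Omega_{\E'}(S)$ is a quasi-isomorphism for all semisimple $S$.
\end{cor}
\begin{proof}
Necessity follows from Lemma~\ref{smooth}.
Sufficiency follows from Theorem~\ref{main} and \eqref{spectral}.
\end{proof}

Taking $\E'$ to be the variety of commutative algebras gives the maps in the next statement.

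\begin{theo}\label{classical}
For a nontrivial variety $\E$, the following are equivalent.
\begin{enumerate}[(i)]
\item $UT_2\notin\E$.
\item The map $\HdR^\bullet(A/\E)\to H^\bullet(\Rep_1A;\C)$ is an isomorphism for every finitely generated $A$.
\item The map $H^\bullet(\dr_\E(A))\to H^\bullet(\Rep_1A;\C)$ is an isomorphism for every finitely generated $A\in\E$ which is formally smooth in $\E$.
\end{enumerate}
\end{theo}
\begin{proof}
The algebra $UT_2$ is the square-zero extension $\C^2\oplus\C e_{12}$.
If it lies in $\E$, then the derivation $[e_{12},-]$ shows that $d\colon\C^2\to\Omega^1_\E(\C^2)$ is nonzero.
So (ii) and (iii) both fail for $A=\C^2$ in degree zero.

Now assume (i), so that $\E$ has degree $1$.
For $S$ semisimple we have $\bar S=\C^k$ for some $k\ge0$.
The bimodule $\Omega^1_u(\C^k)$ is a sum of lines on which the two actions are given by different characters.
If one of these survived in $\Omega^1_\E(S)$, then $\C^k\oplus\Omega^1_\E(S)$ would map onto $UT_2$.
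Hence $\Omega_\E(S)=\C^k$, and Corollary~\ref{criterion} gives (ii).

For (iii), put $R=\F_\E(V)$, $Q=\Sym V$, and $D=\dr_\E(R)$.
Let $\cc$ be the kernel of $D\to\Omega_Q$, and let $\cc_0=\cc\cap R$.
The ideal $\cc$ is generated by the graded commutators of elements of $\wt V$.
It is nilpotent in each degree by Theorem~\ref{pi}(iii).

We first filter $\cc$.
Suppose that the finite $Q\otimes Q$-module $\cc_0/\cc_0^2$ had a one-dimensional quotient supported off the diagonal.
The corresponding square-zero extension of $Q$ lies in $\E$.
It splits, since the Hochschild cohomology of $Q$ with these coefficients vanishes, and so it maps onto $UT_2$.
This contradicts (i).
Hence the derivations $[v,-]$, for $v\in V$, are nilpotent on $\cc_0/\cc_0^2$, and therefore on $R$.
Taking $\dim V=2$ shows that $\E$ satisfies an Engel identity.
Applying this identity to $R\oplus D^1$ shows that $[v,-]$ is nilpotent on each $D^p$.

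It follows that $\cc/\cc^2$, and then each $\cc^j/\cc^{j+1}$, is a finite left $\Omega_Q$-module, on which the kernel of the product $\Omega_Q\otimes\Omega_Q\to\Omega_Q$ acts nilpotently.
Refine the $\cc$-adic filtration by the powers of this kernel.
We obtain a filtration of $\cc$ by dg-ideals, finite in each degree, whose quotients $N$ are finite symmetric dg-bimodules over $\Omega_Q$.

By Remark~\ref{maximal}, the translation $v\mapsto v\otimes1+1\otimes v$ induces a coaction $D\to\Omega_Q\otimes D$, which preserves the filtration.
Each $N$ is thus a dg Hopf module over $\Omega_Q$.
So $N\cong\Omega_Q\otimes N_0$, where $N_0$ is the finite dimensional complex of coinvariants.
The scaling $v\mapsto\lambda v$ gives a homotopy from the identity of $N$ to zero.
Hence $N_0$ is acyclic, and so is the completion of $N$ at any ideal of $Q$.

It remains to check that completion is exact on this filtration.
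As $\cc_0$ is nilpotent, we may enlarge the ideal $I\subseteq R$ to contain $\cc_0$ without changing the topology.
The filtration shows that $R$ is noetherian and that each $D^p$ is a finite left $R$-module.
It also shows that $I$ is generated by a finite sequence of elements, each central modulo its predecessors.
Such an ideal has the Artin--Rees property \cite[Theorem~4.2.7]{MR}, so $I$-adic completion is exact on finite left $R$-modules.
If the filtration of $D^p$ has length $l$, then $D^pI^{lm}\subseteq I^mD^p$.
Thus the left $I$-adic and the $(I)$-adic topologies agree in each degree.

We conclude that $\varprojlim_m\dr_\E(R/I^m)$ is quasi-isomorphic to the completion of $\Omega_Q$ along $\Rep_1A$.
By Remark~\ref{maximal}, the proof of Lemma~\ref{smooth} applies to $\dr_\E$.
Together with Theorem~\ref{gh}, this gives (iii).
\end{proof}

\end{document}
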